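\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definitionN}{Definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bR{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand{\cat}[1]{\textup{\textsc{#1}}}
\newcommand{\ptens}{\mathbin{\widehat\otimes}}
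\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\title{Metric finite generation, Banach algebras,\\ and self-correcting relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a Banach algebra small if its metric space of bounded homomorphisms into a variable target preserves directed colimits of isometries. We show that every separable Banach algebra embeds isometrically into a small one. The examples are the quotients of a single algebra presented by three contractions and finitely many polynomial relations. The relations correct their own errors: in any ambient Banach algebra, iterating a fixed polynomial map on a perturbed solution produces, in the limit, a conjugate of that solution. We also settle the neighboring classification problems. The isometry-$\aleph_0$-generated unital $C^*$-algebras are the finite-dimensional ones, the small commutative Banach algebras are the $\bC^n$, and preservation of all directed colimits characterizes the finite-dimensional quasi-free algebras. If only contractive homomorphisms are allowed, nothing survives but $\bC$ and $\{0\}$.
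\end{abstract}

\noindent{\em Key words: metric enrichment; finitely generated; finitely presentable; directed colimit; Banach algebra; $C^*$-algebra; perturbation; quasi-free; Fock space; compact homomorphism}

\vspace{.5cm}

\noindent MSC 2020: 46H05; 46M15; 46M40; 18D20; 18C35; 46L05; 47A15

\tableofcontents

\section*{Introduction}

Write $\cat{CMet}$ for the category of complete metric spaces and non-expansive maps. Many categories of functional analysis are enriched over it, the distance between two morphisms being the norm of their difference. An object $A$ of such a category is {\it isometry-$\aleph_0$-generated} in the enriched sense \cite{ar-ap,dr} if its $\cat{CMet}$-valued hom functor preserves directed colimits of isometries. In plain terms, every morphism from $A$ into the closure of a directed union $\bigcup_\alpha B_\alpha$ must be a {\it uniform} limit of morphisms into the individual $B_\alpha$.

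The results on this notion have so far tied it to finiteness or finite dimension.
\begin{itemize}
\item Among complete metric spaces, whether arbitrary, intrinsic or convex, only the finite discrete ones have the property \cite{ch}.
\item Finite-dimensional Banach spaces have it \cite{ar-ap}, and their hom functors preserve all directed colimits \cite[Theorem 3.1]{ros}.
\item A commutative unital $C^*$-algebra has it exactly when it is finite-dimensional \cite[Proposition 3.3]{ck}.
\item Finite-dimensional $C^*$-algebras and finite-dimensional semisimple Banach algebras give functors preserving all directed colimits \cite{ch-ss}.
\end{itemize}
This is what one would expect. Finitely many elements of $A$ can always be brought close to some $B_\alpha$, but bringing along the whole unit ball seems to require that the ball be compact. The present paper, which starts from \cite{ch}, asks whether that expectation is correct for algebras. It is correct for $C^*$-algebras. For Banach algebras it fails as badly as it can.

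Let $\cat{BanAlg}_1$ be the category of unital Banach algebras and contractive unital homomorphisms. Besides the hom space $[A,B]$ we consider the complete metric space $[A,B]_b$ of all {\it bounded} unital homomorphisms.

\begin{definitionN}
A unital Banach algebra $A$ is {\it small} if the functor
\[
 [A,-]_b:\cat{BanAlg}_1\to\cat{CMet}
\]
preserves directed colimits of isometries. It is {\it strictly small} if $[A,-]$ does.
\end{definitionN}

Small algebras are separable. The main result, Theorem \ref{th:main}, says that there is no other restriction on their subalgebras.

\begin{theoremN}
There is a unital Banach algebra $\cU$, presented by three contractions and finitely many polynomial relations, such that
\begin{enumerate}[(a)]
\item every quotient of $\cU$ by a closed ideal is small;
\item every separable unital Banach algebra embeds unitally and isometrically into such a quotient.
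\end{enumerate}
In particular, a unital Banach algebra embeds into a small one if and only if it is separable.
\end{theoremN}

Part (a) comes from a perturbation property that can be stated without categories. It combines Theorem \ref{th:newton} and Proposition \ref{pr:contr}.

\begin{theoremN}
There are a triple $r$ of noncommutative polynomials and constants $\delta_0,L>0$ with the following property. Let $x$ be a triple of contractions in a unital Banach algebra $B$ satisfying the relations of $\cU$, and let $x'\in B^3$ be any triple with $\|x'-x\|\le\delta_0$. Then
\[
 x',\ r(x'),\ r(r(x')),\ \ldots\ \longrightarrow\ uxu^{-1}
\]
for an invertible $u\in B$ with $\|u-1\|\le L\|x'-x\|$.
\end{theoremN}

Thus a closed subalgebra that comes close to three elements contains a conjugate of an entire infinite-dimensional algebra. This is familiar behavior for matrix units. The nearest infinite-dimensional analogue I know is property (T) for II$_1$ factors \cite{cj}, which concerns the $2$-norm rather than the algebra norm.

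The remaining results show that the setting of the main theorem cannot be changed much. They summarize Theorems \ref{th:op}, \ref{th:comm}, \ref{th:pres} and \ref{th:strict}.

\begin{theoremN}
\leavevmode
\begin{enumerate}[(a)]
\item The isometry-$\aleph_0$-generated objects in the enriched category $\cC_1^*$ of unital $C^*$-algebras are the finite-dimensional ones. Small algebras of Hilbert-space operators are also finite-dimensional.
\item The small commutative Banach algebras are those isomorphic to some $\bC^n$.
\item The functor $[A,-]_b$ preserves all directed colimits if and only if $A$ is finite-dimensional and quasi-free.
\item The only strictly small Banach algebras are $\bC$ and $\{0\}$.
\end{enumerate}
\end{theoremN}

Part (a) removes the commutativity assumption from \cite[Proposition 3.3]{ck}. Part (c) identifies the exact scope of the Banach-algebra result of \cite{ch-ss}. Part (d) is the reason for admitting bounded homomorphisms.

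Section \ref{se:aside} derives an infinite-dimensional algebra with an open set of generating triples, an open set of operator triples without common invariant subspaces, and a compact homomorphism of infinite rank on an amenable Banach algebra. We also see there that the quotients of $\cU$ are contractible, in the sense that their bounded derivations are inner. The existence of infinite-dimensional contractible algebras is the subject of an old problem (see \cite[\S 4.1]{run} and \cite{oz}). It is only a by-product here, and I claim no priority for it. What drives the theorems above is the finite presentation.

Several ingredients have well-known ancestors. Making the difference of two normalized identity tensors small by means of nearly orthogonal vectors goes back to the work of Enflo \cite{enf} and Davie \cite{davie} on the approximation problem. The Fock space is that of Voiculescu's free products \cite{voi-free}. Encoding many generators as words in a few is the device of Higman, Neumann and Neumann \cite{hnn}. Correcting approximate homomorphisms by repeated averaging is used by Johnson \cite{joh} and in \cite{ch-ss}.

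\section{Preliminaries}\label{se:prel}

\begin{convention}
Algebras are complex and unital, and subalgebras, homomorphisms and modules are unital. Banach-algebra norms are submultiplicative, with $\|1\|\le1$. A {\it contraction} is an element of norm at most $1$. Tuples carry the maximum norm. A subset {\it generates} a Banach algebra if it generates a dense subalgebra. The algebra of bounded operators on $X$ is $\cL(X)$.
\end{convention}

A directed colimit of isometries in $\cat{BanAlg}_1$ is an algebra $B=\overline{\bigcup_\alpha B_\alpha}$ with a directed family of closed subalgebras. The colimit of the $[A,B_\alpha]_b$ in $\cat{CMet}$ is the closure of their union in $[A,B]_b$. So $A$ is small exactly when that union is always dense. The same description applies to strict smallness, to smallness tested only on commutative targets, and to isometry-$\aleph_0$-generation in $\cC^*_1$.

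The next lemma holds in all four settings. In it, `small', `subalgebra' and `morphism' have the meaning appropriate to the setting.

\begin{lemma}\label{le:local}
Let $A$ be small.
\begin{enumerate}[(a)]
\item $A$ is finitely generated, and hence separable.
\item Let $f_k:A\to B_k$ be contractive morphisms and $C_k\subseteq B_k$ closed subalgebras with $\dist(f_k(a),C_k)\to0$ for each $a\in A$. Given $\varepsilon>0$, for all large $k$ there is a morphism $h_k:A\to C_k$ with $\|h_k-f_k\|<\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) $A$ is the directed union of its finitely generated closed subalgebras. Some morphism $h$ into one of them therefore satisfies $\|h-\id\|<1$. It is invertible as an operator on $A$, and so is onto.

(b) In the bounded product $\prod_kB_k$ consider the increasing closed subalgebras
\[
 B^{(n)}=\{(b_k)\ :\ b_k\in C_k\text{ for all }k\ge n\}.
\]
The morphism $(f_k)$ takes values in the closure of their union. It is thus within $\varepsilon$ of a morphism into some $B^{(n)}$. The components of the latter with $k\ge n$ are the required $h_k$.
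\end{proof}

Let $F=\bC\langle X_1,\ldots,X_m\rangle$ be a free algebra. A {\it word} is a product $v$ of generators, and $|v|$ is its length. A {\it solution} of an ideal $J\subseteq F$ in a Banach algebra $B$ is a tuple $x\in B^m$ of contractions with $p(x)=0$ for all $p\in J$. Complete $F$ in the $\ell^1$-norm of its coefficients and divide by the closure of $J$. The result $\cU(J)$ is generated by a solution, and the solutions in $B$ correspond to the contractive homomorphisms $\cU(J)\to B$.

For any algebra $R$, the algebraic tensor product $R\otimes R$ is a bimodule via $a(b\otimes c)d=ab\otimes cd$. We write $\mu:R\otimes R\to R$ for multiplication.

\section{Self-correcting relations}\label{se:main}

We first isolate an algebraic condition that makes solutions self-correcting. We then write down finitely many relations satisfying it, and finally show that they have plenty of solutions.

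\subsection{Contracting ideals}

A finite-dimensional semisimple algebra has a tensor $M$ with $\mu(M)=1$ that commutes with every element. We ask only that the commutators with the generators be small.

\begin{definition}\label{def:contr}
An ideal $J\subseteq F$ is {\it contracting} if there is $M\in(F/J)\otimes(F/J)$ with $\mu(M)=1$ such that, for each $i$,
\begin{equation}\label{eq:cert}
 X_iM-MX_i=\sum_l\alpha_{il}\,v_{il}\otimes w_{il},
 \qquad \sum_l|\alpha_{il}|\,|v_{il}|<\frac12 .
\end{equation}
Here the sums are finite, the $\alpha_{il}$ are scalars, and the $v_{il}$ and $w_{il}$ are words.
\end{definition}

\begin{theorem}\label{th:newton}
Let $J$ be contracting. There are $r\in F^m$ and $\delta_0,L>0$ such that the following holds. If $x$ is a solution of $J$ in a Banach algebra $B$ and $x'\in B^m$ satisfies $\|x'-x\|\le\delta_0$, then the iterates $r^{\circ k}(x')$ converge to $uxu^{-1}$ for an invertible $u\in B$ with $\|u-1\|\le L\|x'-x\|$.
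\end{theorem}
\begin{proof}
{\bf (1) The polynomials.} Lift $M$ to $\widetilde M=\sum_e a_e\otimes b_e\in F\otimes F$. The kernel of $F\otimes F\to(F/J)\otimes(F/J)$ is $J\otimes F+F\otimes J$. So there are finitely many $p_{ik}\in J$ and $q_{ik}\in F$ with
\begin{equation}\label{eq:lift}
 X_i\widetilde M-\widetilde MX_i\equiv\sum_l\alpha_{il}\,v_{il}\otimes w_{il}+\sum_kp_{ik}\otimes q_{ik}\pmod{F\otimes J}.
\end{equation}
Set $r_i=X_i-\sum_kp_{ik}q_{ik}$.

{\bf (2) One step.} Let $z\in B^m$ with $\delta:=\|z-x\|\le1$. The constants implicit in $O(\cdot)$ depend only on the polynomials just chosen. Put
\[
 u(z)=\sum_ea_e(z)b_e(x).
\]
Since $u(x)=1$, we have $u(z)=1+O(\delta)$. The linear map $p\otimes q\mapsto p(z)q(x)$ annihilates $F\otimes J$. Applying it to \eqref{eq:lift} gives
\[
 z_iu(z)-u(z)x_i=\sum_l\alpha_{il}v_{il}(z)w_{il}(x)+\sum_kp_{ik}(z)q_{ik}(x).
\]
Applying $\mu$ to \eqref{eq:cert} gives $\sum_l\alpha_{il}v_{il}(x)w_{il}(x)=0$. Consequently
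\begin{align*}
 r_i(z)u(z)-u(z)x_i={}&\sum_l\alpha_{il}\bigl(v_{il}(z)-v_{il}(x)\bigr)w_{il}(x)\\
 &+\sum_kp_{ik}(z)\bigl(q_{ik}(x)-q_{ik}(z)u(z)\bigr).
\end{align*}
In the second sum both factors are $O(\delta)$, because $p_{ik}(x)=0$. The $x_i$ are contractions, so the first sum has norm at most
\[
 \sum_l|\alpha_{il}|\bigl((1+\delta)^{|v_{il}|}-1\bigr)=\delta\sum_l|\alpha_{il}|\,|v_{il}|+O(\delta^2).
\]
The inequality in \eqref{eq:cert} is strict. Hence there are $\delta_0,C>0$ such that, for $\delta\le\delta_0$, the element $u(z)$ is invertible and
\begin{equation}\label{eq:step}
 \|u(z)-1\|\le C\delta,\qquad \|u(z)^{-1}r(z)u(z)-x\|\le\delta/2 .
\end{equation}
Shrink $\delta_0$ so that $C\delta_0\le1/8$.

{\bf (3) Iteration.} Now let $\delta=\|x'-x\|$, and define
\[
 z^{(0)}=x',\qquad z^{(k+1)}=u(z^{(k)})^{-1}r(z^{(k)})u(z^{(k)}),\qquad u_k=u(z^{(0)})\cdots u(z^{(k-1)}).
\]
By \eqref{eq:step}, $\|z^{(k)}-x\|\le2^{-k}\delta$. The products $u_k$ therefore converge to an element $u$ with $\|u-1\|\le e^{2C\delta}-1\le4C\delta\le1/2$. Polynomial maps commute with conjugation, so
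\[
 r^{\circ k}(x')=u_kz^{(k)}u_k^{-1}\longrightarrow uxu^{-1}.\qedhere
\]
\end{proof}

The conjugating element depends on $x$, but the iterates are polynomials in $x'$ alone. This is what gives smallness.

\begin{corollary}\label{cor:small}
A Banach algebra generated by a solution of a contracting ideal is small.
\end{corollary}
\begin{proof}
Let the solution $x$ generate $A$, and let $f:A\to B=\overline{\bigcup_\alpha B_\alpha}$ be a bounded homomorphism. The norm $\sup_{\|a\|\le1}\|f(a)b\|$ on the space $B$ is equivalent to the given one. Letting $B$ act on this renormed space by left multiplication gives an equivalent algebra norm for which $f$ is contractive. We may thus assume that $f(x)$ is a solution.

Choose $x'\in B_\alpha^m$ within $\delta\le\delta_0$ of $f(x)$. All iterates $r^{\circ k}(x')$ lie in $B_\alpha^m$, and hence so does their limit $uf(x)u^{-1}$. The homomorphism $uf(\cdot)u^{-1}$ therefore takes values in $B_\alpha$. It is within $O(\delta)$ of $f$, and $\delta$ can be arbitrarily small.
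\end{proof}

\subsection{A finite presentation}\label{subse:pres}

Fix $\rho=\cos(\pi/16)$ and a positive integer $j$ with
\begin{equation}\label{eq:j}
 4\rho^j(j+6)<\frac12;
\end{equation}
$j=500$ will do. Put
\[
 n=2^j,\qquad \varepsilon=\sqrt{2\rho^j},\qquad H=(\bR^2)^{\otimes j}.
\]
Rotate the standard basis of $\bR^2$ through the angles $k\pi/16$, $0\le k\le7$, and take $j$-th tensor powers. This gives eight orthonormal bases of $H$, and
\begin{equation}\label{eq:overlap}
 |\langle\xi,\eta\rangle|\le\rho^j\quad\text{whenever $\xi$ and $\eta$ belong to different bases.}
\end{equation}

From now on in this section $F=\bC\langle Z_0,Z_1,Y\rangle$ and $G=\{1,Z_0,Z_1,Y\}$. Label the eight bases as $\cB_{g,\sigma}$, with $g\in G$ and $\sigma=\pm1$, and let
\[
 \Lambda=\{(g,\sigma,\xi)\ :\ g\in G,\ \sigma=\pm1,\ \xi\in\cB_{g,\sigma}\}.
\]
There are $16n=2|\Lambda|$ binary strings of length $j+5$ beginning with $0$. List them without repetition as $\beta(\lambda)$ and $\gamma(\lambda)$, $\lambda\in\Lambda$. For a binary string $w=w_1\cdots w_l$ write $Z_w=Z_{w_1}\cdots Z_{w_l}$, and define words of length $j+6$ by
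\[
 C_\lambda=YZ_{\beta(\lambda)},\qquad D_\lambda=YZ_{\gamma(\lambda)}.
\]
Let $C^\sigma,D^\sigma:H\to F$ be the real-linear maps sending $\xi\in\cB_{1,\sigma}$ to $C_{(1,\sigma,\xi)}$ and $D_{(1,\sigma,\xi)}$ respectively. Set
\[
 T=\tfrac\varepsilon2(C^++C^-),\quad T'=\tfrac\varepsilon2(C^+-C^-),\quad
 S=\tfrac\varepsilon2(D^++D^-),\quad S'=\tfrac\varepsilon2(D^--D^+).
\]

\begin{definition}
Let $J_0\subset F$ be the ideal generated by the relations
\begin{equation}\label{eq:rel1}
 \varepsilon C_\lambda=gT(\xi)+\sigma T'(\xi),\qquad
 \varepsilon D_\lambda=S(\xi)-\sigma S'(\xi)g
\end{equation}
for $\lambda=(g,\sigma,\xi)\in\Lambda$, together with
\begin{equation}\label{eq:rel2}
 T(\xi)S(\eta)=\langle\xi,\eta\rangle
\end{equation}
for $\xi$ and $\eta$ in a basis of $H$. Put $\cU=\cU(J_0)$.
\end{definition}

The presentation is circular by design. The words $C_\lambda$ and $D_\lambda$ will witness that each generator almost commutes with a tensor $M$. Since they are short words in those same generators, they need no witnesses of their own.

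\begin{proposition}\label{pr:contr}
The ideal $J_0$ is contracting.
\end{proposition}
\begin{proof}
We compute in $(F/J_0)\otimes(F/J_0)$. For real-linear maps $P,P'$ on $H$, the sum $\sum_{\xi\in\cB}P(\xi)\otimes P'(\xi)$ does not depend on the orthonormal basis $\cB$. Put
\[
 M=\frac1n\sum_{\xi\in\cB}T(\xi)\otimes S(\xi),\qquad M'=\frac1n\sum_{\xi\in\cB}T'(\xi)\otimes S'(\xi).
\]
By \eqref{eq:rel2}, $\mu(M)=1$. For each $g\in G$, expanding with \eqref{eq:rel1} gives
\begin{equation}\label{eq:link}
 \frac{\varepsilon^2}{2n}\sum_{\sigma=\pm1}\ \sum_{\xi\in\cB_{g,\sigma}}C_{(g,\sigma,\xi)}\otimes D_{(g,\sigma,\xi)}=gM-M'g.
\end{equation}
Indeed, the mixed terms are $\sigma\sum_\xi\bigl(T'(\xi)\otimes S(\xi)-gT(\xi)\otimes S'(\xi)g\bigr)$. By basis independence they cancel in the sum over $\sigma$.

Now
\[
 gM-Mg=(gM-M'g)-(M-M')g.
\]
Use \eqref{eq:link} once for $g$ and once for $1$. This expresses $gM-Mg$ as a combination of tensors $v\otimes w$ of words with $|v|=j+6$, whose coefficients have total modulus $2\varepsilon^2=4\rho^j$. So \eqref{eq:cert} follows from \eqref{eq:j}.
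\end{proof}

\subsection{Solutions on a Fock space}

Nothing so far prevents $\cU$ from being zero. The difficulty is to satisfy the relations with contractions, and the following result does that.

\begin{theorem}\label{th:model}
Let $Q\ne\{0\}$ be a separable Banach algebra and $(a_k)_{k\ge1}$ a dense sequence in its unit ball. There are a Banach space $X$, an isometric embedding $Q\subseteq\cL(X)$, and a solution $(z_0,z_1,y)$ of $J_0$ in $\cL(X)$ with $yz_1^kz_0=a_k$ for all $k\ge1$.
\end{theorem}
\begin{proof}
We construct the operators on a vector space, and supply the norm afterwards.

{\bf (1) Creation and annihilation.} Choose $\psi\in Q^*$ with $\|\psi\|=\psi(1)=1$. Let $E$ be the complexification of the orthogonal sum $H\oplus H\oplus\bR^2$, with the inner product extended bilinearly. Using algebraic sums and tensor products, put
\[
 \cF=\bigoplus_{m\ge0}Q\otimes(E\otimes Q)^{\otimes m}.
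\]
We call $m$ the {\it degree}, and write $\Omega$ for the element $1\in Q$ of degree $0$. The algebra $Q$ acts by left multiplication on the first factor. For $e\in E$ define
\[
 \ell(e)\zeta=1\otimes e\otimes\zeta,\qquad
 \ell^*(e)(a\otimes e'\otimes\zeta)=\psi(a)\langle e,e'\rangle\zeta,
\]
with $\ell^*(e)=0$ in degree $0$. Then
\begin{equation}\label{eq:fock}
 \ell^*(e)\,a\,\ell(e')=\psi(a)\langle e,e'\rangle,\qquad a\in Q.
\end{equation}
Write $s,t$ for the restrictions of $\ell,\ell^*$ to the first copy of $H$, and $s',t'$ for their restrictions to the second. Write $z_i$ and $z_i^*$, $i=0,1$, for their values on the standard basis of $\bR^2$. For a binary string $w=w_1\cdots w_l$ put $z_w=z_{w_1}\cdots z_{w_l}$ and $z_w^*=z_{w_l}^*\cdots z_{w_1}^*$.

Call the strings $\beta(\lambda)$, $\gamma(\lambda)$ and $1^k0$ ($k\ge1$) {\it codes}. No code is an initial segment of another, so
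\begin{equation}\label{eq:codes}
 z_v^*z_w=\delta_{vw}\quad\text{for codes $v$ and $w$.}
\end{equation}

{\bf (2) The operator $y$.} Given an operator $y$ on $\cF$, interpret the elements of $G$ as $1,z_0,z_1,y$. For $\lambda=(g,\sigma,\xi)$ set
\begin{equation}\label{eq:cd}
 c_\lambda=\varepsilon^{-1}\bigl(gt(\xi)+\sigma t'(\xi)\bigr),\qquad
 d_\lambda=\varepsilon^{-1}\bigl(s(\xi)-\sigma s'(\xi)g\bigr).
\end{equation}
There is a unique $y$ with
\begin{equation}\label{eq:y}
 y=\sum_{\lambda\in\Lambda}\bigl(c_\lambda z^*_{\beta(\lambda)}+d_\lambda z^*_{\gamma(\lambda)}\bigr)+\sum_{k\ge1}a_kz^*_{1^k0}.
\end{equation}
To see this, apply the right-hand side to a vector of degree $m$. Only the finitely many codes of length at most $m$ contribute. Moreover, every occurrence of $y$ is applied to a vector of degree less than $m$. So \eqref{eq:y} is a recursive definition.

By \eqref{eq:codes},
\[
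 yz_{\beta(\lambda)}=c_\lambda,\qquad yz_{\gamma(\lambda)}=d_\lambda,\qquad yz_1^kz_0=a_k.
\]
Evaluation at $(z_0,z_1,y)$ thus sends $C_\lambda,D_\lambda$ to $c_\lambda,d_\lambda$. By the case $g=1$ of \eqref{eq:cd}, it sends $T,T',S,S'$ to $t,t',s,s'$. The relations \eqref{eq:rel1} and \eqref{eq:rel2} now follow from \eqref{eq:cd} and \eqref{eq:fock}.

{\bf (3) Cancellation.} Let $\lambda=(g,\sigma,\xi)$, $\nu=(h,\tau,\eta)$ and $a\in Q$ with $\|a\|\le1$. By \eqref{eq:fock},
\[
 c_\lambda\,a\,d_\nu=\varepsilon^{-2}\psi(a)\langle\xi,\eta\rangle\,(g-\sigma\tau h).
\]
If $(g,\sigma)=(h,\tau)$, the last factor vanishes. Otherwise $\xi$ and $\eta$ lie in different bases, and $|\langle\xi,\eta\rangle|\le\varepsilon^2/2$ by \eqref{eq:overlap}. In either case
\begin{equation}\label{eq:cancel}
 c_\lambda\,a\,d_\nu=\alpha g+\alpha'h\quad\text{for scalars with}\quad|\alpha|+|\alpha'|\le1.
\end{equation}
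Since the three summands of $E$ are orthogonal, we also have
\begin{equation}\label{eq:zero}
 c_\lambda\,a\,z_i=0,\qquad z_i^*\,a\,d_\nu=0,\qquad z_i^*\,a\,z_{i'}=\psi(a)\delta_{ii'}.
\end{equation}

{\bf (4) An invariant convex set.} A {\it stack of height $m$} is a vector
\[
 \zeta=b_0\,p_1\,b_1\,p_2\cdots p_m\,b_m\,\Omega,
\]
where the $b_i$ are contractions in $Q$ and each $p_i$ is $z_0$, $z_1$ or some $d_\nu$. Let $\cK_m$ be the absolutely convex hull of the stacks of height at most $m$. Contractions in $Q$ preserve $\cK_m$, while $z_i$ and $d_\nu$ map it into $\cK_{m+1}$. We claim that
\begin{equation}\label{eq:inv}
 c_\lambda\cK_m\subseteq\cK_m\quad(\lambda\in\Lambda),\qquad y\cK_m\subseteq\cK_m.
\end{equation}
All of these operators vanish on $\cK_0$. Assume \eqref{eq:inv} for $m-1$, and let $\zeta=b_0p_1\zeta'$ be a stack of height $m$.

By \eqref{eq:zero}, $c_\lambda\zeta=0$ unless $p_1$ is some $d_\nu$. In that case \eqref{eq:cancel} makes $c_\lambda\zeta$ an absolutely convex combination of $g\zeta'$ and $h\zeta'$. Each of $1,z_0,z_1,y$ maps $\cK_{m-1}$ into $\cK_m$, the last by the induction hypothesis. So $c_\lambda\zeta\in\cK_m$.

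Again by \eqref{eq:zero}, $z_w^*\zeta=0$ unless the sequence $p_1,\ldots,p_m$ begins with $z_{w_1},\ldots,z_{w_l}$. This happens for at most one code $w$, and then $z_w^*\zeta\in\cK_{m-1}$. Hence at most one term of \eqref{eq:y} contributes to $y\zeta$. That term is the image of an element of $\cK_{m-1}$ under some $c_\lambda$, $d_\lambda$ or $a_k$, so it lies in $\cK_m$. This proves \eqref{eq:inv}.

{\bf (5) The norm.} The absolutely convex set $\cK=\bigcup_m\cK_m$ is invariant under $z_0$, $z_1$, $y$ and the unit ball of $Q$. Let $X$ be the Hausdorff completion of its span for the gauge seminorm of $\cK$. All of these operators induce contractions on $X$, and the algebraic identities between them persist.

It remains to see that $Q$ acts isometrically. Stacks of positive height have no component in degree $0$. So the projection $\cF\to Q$ onto degree $0$ maps $\cK$ into the unit ball of $Q$. It follows that $\|a\Omega\|_X\ge\|a\|$ for $a\in Q$. Since $\|\Omega\|_X\le1$, the operator norm of $a$ is $\|a\|$.
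\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Every quotient of $\cU$ by a closed ideal is small. For a Banach algebra $Q$ the following are equivalent:
\begin{enumerate}[(a)]
\item $Q$ is separable;
\item $Q$ embeds isometrically into a quotient of $\cU$;
\item $Q$ embeds isometrically into a small Banach algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Quotients of $\cU$ are generated by solutions of $J_0$. They are small by Proposition \ref{pr:contr} and Corollary \ref{cor:small}, so (b) implies (c). That (c) implies (a) follows from Lemma \ref{le:local}.

Assume (a), with $Q\ne\{0\}$. Theorem \ref{th:model} gives a contractive homomorphism $\cU\to\cL(X)$. Let $A$ be the quotient of $\cU$ by its kernel, and $\pi:A\to\cL(X)$ the induced injective contraction. Each $a_k$ is the image of a word, and hence of a contraction in $A$. Every $a\in Q$ with $\|a\|<1$ can be written as $\sum_k\alpha_ka_k$ with $\sum_k|\alpha_k|<1$. Therefore $Q\subseteq\pi(A)$, and the homomorphism $\pi^{-1}|_Q$ is contractive. Since $\pi$ is also contractive, $\pi^{-1}|_Q$ is isometric.
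\end{proof}

\section{When smallness forces finite dimension}\label{se:fd}

The zero algebra satisfies all the conditions considered in this section, and we ignore it in the proofs.

\subsection{Operator algebras and commutative algebras}

The first argument uses a slowly varying cutoff, in the manner of Berg \cite{berg} and Voiculescu \cite{voi}.

\begin{theorem}\label{th:op}
A small closed subalgebra of the bounded operators on a Hilbert space is finite-dimensional. The objects of $\cC_1^*$ that are isometry-$\aleph_0$-generated in the enriched sense are exactly the finite-dimensional $C^*$-algebras.
\end{theorem}
\begin{proof}
Suppose the matrix units of a finite-dimensional $C^*$-subalgebra are sufficiently close to another $C^*$-subalgebra. Then a unitary close to $1$ conjugates the first into the second \cite[\S III.3]{dav}. So finite-dimensional $C^*$-algebras have the stated property; see also \cite{ch-ss}.

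We prove the two remaining assertions together. Suppose $A$ is small in the relevant sense and infinite-dimensional. By Lemma \ref{le:local}, the $C^*$-algebra $C$ generated by $A$ has a finite generating set $\Sigma$ of self-adjoint contractions.

{\bf (1) States.} Every element of the unit ball of $A^*$ is a combination of four restricted states of $C$, with coefficients of modulus at most $1$. So these restrictions do not form a totally bounded set. As the state space is weak$^*$ compact and metrizable, there are states $\omega_k\to\omega$ weak$^*$ with
\begin{equation}\label{eq:far}
 \inf_k\|(\omega_k-\omega)|_A\|>0.
\end{equation}
Let $(\pi_k,K_k,\xi_k)$ and $(\pi,K,\xi)$ be their GNS representations.

{\bf (2) Approximate intertwiners.} Choose $b_1=1,b_2,\ldots$ in $C$ so that the $\pi(b_i)\xi$ form an orthonormal basis of $K$. For fixed $m$, the vectors $\pi_k(b_i)\xi_k$ with $i\le m$ are asymptotically orthonormal. Apply Gram--Schmidt to them, letting $m$ increase sufficiently slowly with $k$. This gives partial isometries $V_k:K\to K_k$ with $V_k\xi=\xi_k$ and
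\[
 \|V_k\pi(b)\xi-\pi_k(b)\xi_k\|\to0
\]
for each $b=b_i$. The convergence extends to all $b\in C$ by approximation, since $\|\pi_k(c)\xi_k\|\to\|\pi(c)\xi\|$ for every $c\in C$. It follows that $\|\pi_k(c)V_k\eta-V_k\pi(c)\eta\|\to0$ for all $c\in C$ and $\eta\in K$.

Let $P_m$ be the projection onto the span of the vectors $\pi(w)\xi$, for words $w$ in $\Sigma$ of length at most $m$. The contraction $h_N=\frac1N\sum_{m=0}^{N-1}P_m$ has finite rank and fixes $\xi$. For $c\in\Sigma$, the operator $\pi(c)$ is block tridiagonal with respect to the projections $P_m-P_{m-1}$, where $P_{-1}=0$. Hence $\|[h_N,\pi(c)]\|\le2/N$. If $N(k)\to\infty$ sufficiently slowly, the contractions $W_k=V_kh_{N(k)}$ satisfy
\[
 W_k\xi=\xi_k,\qquad\|\pi_k(c)W_k-W_k\pi(c)\|\to0
\]
for $c\in\Sigma$, and therefore for all $c\in C$. Being contractions, they also satisfy $W_k^*\xi_k=\xi$.

{\bf (3) Conclusion.} On $K\oplus K_k$ consider the unitary
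\[
 u_k=\exp\left(i\,\frac{\boldsymbol\pi}{2}\begin{pmatrix}0&W_k^*\\W_k&0\end{pmatrix}\right),
\]
where $\boldsymbol\pi$ denotes the number. It maps $(\xi,0)$ to $(0,i\xi_k)$ and asymptotically commutes with $f_k=\pi\oplus\pi_k$. Put $g_k=u_k^*f_k(\cdot)u_k$, so that $\|f_k(a)-g_k(a)\|\to0$ for each $a\in A$.

Apply Lemma \ref{le:local}(b) to $(f_k,g_k):A\to\cL(K\oplus K_k)^2$, with $C_k$ the diagonal subalgebra. It gives $\|(f_k-g_k)|_A\|\to0$. Evaluating in the vector state of $(\xi,0)$ contradicts \eqref{eq:far}.
\end{proof}

For commutative $A$ we use the holomorphic functional calculus \cite[\S III.4]{gam}. If $V\subseteq\bC^m$ is an open neighborhood of the joint spectrum of $x\in A^m$, there is a continuous homomorphism $\cO(V)\to A$ sending the coordinate functions to the $x_i$.

\begin{theorem}\label{th:comm}
A commutative Banach algebra is small if and only if it is isomorphic to some $\bC^n$. The same holds if smallness is tested only on commutative targets.
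\end{theorem}
\begin{proof}
The algebras $\bC^n$ are small by Theorem \ref{th:pres} below. Conversely, let $A$ be small for commutative targets, with generators $x_1,\ldots,x_m$. Let $B$ be the algebra of continuous $A$-valued functions on the closed unit polydisc, with coordinates $\zeta_i$. Let $C_k\subseteq B$ be generated by the functions $x_i+\zeta_i/k$.

Lemma \ref{le:local}(b) applies to the inclusion of the constants. It gives a bounded homomorphism $h:A\to C_k$ such that $\theta=\mathrm{ev}_0\circ h$ satisfies $\|\theta-\id\|<1$. In particular $\theta$ is invertible.

Let $V$ be the union of the open polydiscs of radius $1/k$ centered on the joint spectrum of $x$. Applying characters shows that $\sup_V|p|\le\|p(x+\zeta/k)\|_B$ for every polynomial $p$. So $\mathrm{ev}_0|_{C_k}$ factors as a composite of continuous homomorphisms
\[
 C_k\longrightarrow H^\infty(V)\longrightarrow\cO(V)\longrightarrow A.
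\]
By Montel's theorem $\theta$ is compact, and $A$ is therefore finite-dimensional. Moreover $A$ embeds into $H^\infty(V)$, so it has no nonzero nilpotents. Thus $A\cong\bC^n$.
\end{proof}

\subsection{Finite presentability}

An algebra $A$ is {\it quasi-free} \cite{cq} if every surjective homomorphism onto $A$ with square-zero kernel has a homomorphic section. Finite-dimensional semisimple algebras are quasi-free, as are the algebras of upper triangular matrices. We need two standard facts, both in \cite{cq}; the second goes back to \cite{lew}.
\begin{itemize}
\item Left ideals in a quasi-free algebra are projective modules.
\item If $A=F/J$, the derivation $\partial:F\to(A\otimes A)^m$ sending $X_i$ to the $i$-th free bimodule generator $e_i$ satisfies $J\cap\ker\partial=J^2$.
\end{itemize}
For a contractive Banach $A$-bimodule $N$, we write $A\oplus_1N$ for the $\ell^1$-sum with product $(a,\nu)(a',\nu')=(aa',a\nu'+\nu a')$.

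\begin{lemma}\label{le:qf}
A finite-dimensional Banach algebra that is small or strictly small is quasi-free.
\end{lemma}
\begin{proof}
Write $A=F/J$, with generators $x_i$. Let $C_k\subseteq A\oplus_1(A\ptens A)^m$ be generated by the $(x_i,e_i/k)$. The surjection $F\to C_k$ is $p\mapsto(p(x),\partial p/k)$, so $C_k\cong F/J^2$.

Lemma \ref{le:local}(b) gives a homomorphism $A\to C_k$ whose first component is close to the identity, and hence is an automorphism. So $F/J^2\to A$ has a homomorphic section. Every square-zero extension of $A$ receives a homomorphism from $F/J^2$ over $A$, and therefore has a section too.
\end{proof}

\begin{theorem}\label{th:pres}
For a Banach algebra $A$ the following are equivalent:
\begin{enumerate}[(a)]
\item $[A,-]_b:\cat{BanAlg}_1\to\cat{CMet}$ preserves all directed colimits;
\item $A$ is finite-dimensional and small;
\item $A$ is finite-dimensional and quasi-free.
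\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (a) $\Rightarrow$ (b).} For a finite subset $\Sigma$ of the open unit ball of $A$, let $J_\Sigma$ be the ideal of polynomial relations among its elements. Comparing universal properties shows that $A=\varinjlim_\Sigma\cU(J_\Sigma)$.

The words in $\Sigma$ form a null sequence in $A$. Their closed absolutely convex hull contains the image of the unit ball of $\cU(J_\Sigma)$, so each map $\cU(J_\Sigma)\to A$ is compact. By (a), the identity of $A$ is a norm limit of maps factoring through these. Thus $A$ is finite-dimensional.

{\bf (b) $\Rightarrow$ (c).} This is Lemma \ref{le:qf}.

{\bf (c) $\Rightarrow$ (a).} Write $A=F/J$, with a linear basis $x$ as generating tuple. The ideal $J$ has finitely many generators $p_l$. Choose a section $A\to F/J^2$, and represent the image of $x_i$ by $r_i\in F$. Then $r_i-X_i\in J$ and $p_l(r)\in J^2$. Put $e(z)=\max_l\|p_l(z)\|$. For each $K$ there is consequently a constant $C$ such that
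\[
 \|r(z)-z\|\le Ce(z),\qquad e(r(z))\le Ce(z)^2
\]
for all tuples with $\|z\|\le K+1$ in any Banach algebra. If $\|z\|\le K$ and $e(z)$ is small enough, the iterates $r^{\circ k}(z)$ converge to a tuple that annihilates $J$ and lies within $2Ce(z)$ of $z$.

Let $B=\varinjlim B_\alpha$. The images of the $B_\alpha$ have dense union, and the norm of the image in $B$ of an element is the limit of its norms at later stages. Given $f:A\to B$, we can thus find $z\in B_\alpha^m$ with $\|z\|\le\|f(x)\|+1$, with $e(z)$ arbitrarily small, and with image arbitrarily close to $f(x)$. Correcting $z$ as above shows that
\[
 \varinjlim[A,B_\alpha]_b\to[A,B]_b
\]
has dense range. This map is isometric by Dini's theorem on the compact unit ball of $A$, so it is an isomorphism.
\end{proof}

\subsection{Contractive morphisms}

Conjugation by an element close to $1$ can increase norms slightly. Strict smallness does not tolerate this, and the outcome resembles that for metric spaces in \cite{ch}.

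\begin{theorem}\label{th:strict}
The strictly small Banach algebras are $\bC$ and $\{0\}$.
\end{theorem}
\begin{proof}
These two algebras are clearly strictly small. Let $A\ne\{0\}$ be strictly small, and put $\Delta(a)=a\otimes1-1\otimes a\in A\ptens A$. Slicing with a functional $\psi$ such that $\|\psi\|=\psi(1)=1$ shows that $\|\Delta(a)\|\ge\dist(a,\bC1)$.

Apply Lemma \ref{le:local}(b) to the subalgebras
\[
 C_k=\{(a,\Delta(a)/k)\ :\ a\in A\}\subseteq A\oplus_1(A\ptens A).
\]
We obtain $k$ and an automorphism $\theta$ of $A$ with
\[
 \|\theta a\|+\tfrac1k\|\Delta(\theta a)\|\le\|a\|,\qquad a\in A.
\]
Telescoping gives $\sum_{m\ge1}\dist(\theta^ma,\bC1)\le k\|a\|$. The terms are non-increasing, so the operator induced by $\theta^m$ on $A/\bC1$ has norm at most $k/m$. By submultiplicativity this norm is $O(q^m)$ for some $0<q<1$.

Since $\theta-\id$ annihilates the scalars, the powers $\theta^m$ converge in norm, at the same rate, to a homomorphism onto $\bC1$. Let $N$ be its kernel. A product $b$ of $l$ elements of $N$ satisfies
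\[
 \|\theta^{-1}\|^{-m}\|b\|\le\|\theta^mb\|=O(q^{lm}).
\]
So $N^l=0$ as soon as $q^l\|\theta^{-1}\|<1$.

Being finitely generated, $A=\bC1\oplus N$ is now finite-dimensional and local. It is quasi-free by Lemma \ref{le:qf}. The ideal $N$ is therefore a projective, hence free, $A$-module. As $\dim N<\dim A$, it is zero.
\end{proof}

\section{Complements and asides}\label{se:aside}

\subsection{Generators and invariant subspaces}

The relations \eqref{eq:rel2} cannot hold on a nonzero finite-dimensional space. For orthonormal $\xi$ and $\eta$, they would make $T(\xi)$ and $S(\eta)$ invertible with product zero. So all nonzero quotients of $\cU$, and all nonzero $\cU$-modules, are infinite-dimensional.

\begin{corollary}
\leavevmode
\begin{enumerate}[(a)]
\item There is an infinite-dimensional simple small Banach algebra $A$ with a nonempty open subset of $A^3$ consisting of generating triples.
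\item There is an infinite-dimensional separable Banach space $X$ with a nonempty open subset of $\cL(X)^3$ consisting of triples that have no common closed invariant subspace other than $\{0\}$ and $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Take the quotient of $\cU$ by a maximal ideal. By Theorem \ref{th:newton}, any triple close to the canonical generators generates a subalgebra containing $uAu^{-1}=A$.

(b) Take the quotient $X$ of $\cU$ by a maximal left ideal. The generators act on $X$ as a solution $x$ with no nontrivial closed invariant subspace. A closed subspace invariant under a nearby triple $x'$ is invariant under every $r^{\circ k}(x')$. It is then invariant under $uxu^{-1}$, and so is trivial.
\end{proof}

By contrast, on a separable infinite-dimensional Hilbert space the triples with a nontrivial common reducing subspace are dense \cite{voi}.

\subsection{Derivations and compact homomorphisms}

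Theorem \ref{th:newton} has an infinitesimal version, in which no continuity is assumed.

\begin{proposition}\label{pr:der}
Let $A$ be generated by a solution $x$ of a contracting ideal. Every derivation from the algebra of polynomials in $x$ into a Banach $A$-bimodule is inner. In particular $A$ is contractible, and hence amenable.
\end{proposition}
\begin{proof}
Renorm the bimodule so that both actions are contractive. For a derivation $\Delta$ put $|\Delta|=\max_i\|\Delta(x_i)\|$, so that $\|\Delta(v(x))\|\le|v|\,|\Delta|$ for every word $v$. Apply the map $p\otimes q\mapsto\Delta(p(x))q(x)$ to \eqref{eq:cert}, and let $\nu$ be the image of $M$. We get
\[
 \|\Delta(x_i)+x_i\nu-\nu x_i\|\le\tfrac12|\Delta|,\qquad\|\nu\|\le C|\Delta|,
\]
with $C$ independent of $\Delta$. So adding an inner derivation halves $|\Delta|$. Repeating this and summing the resulting elements $\nu$ gives an inner derivation that agrees with $\Delta$ on the generators.
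\end{proof}

Gal\'e, Ransford and White \cite{grw} showed that weakly compact homomorphisms on many amenable algebras have finite rank. In general even norm compactness does not suffice, because the inequality in \eqref{eq:cert} leaves room to rescale the generators.

\begin{corollary}
There is a compact homomorphism of infinite rank, with dense range, between two small amenable Banach algebras.
\end{corollary}
\begin{proof}
For $t>1$ let $J_t=\{p(tX)\ :\ p\in J_0\}$, where $X$ is the triple of generators. This substitution multiplies the coefficient $\alpha_{il}$ in \eqref{eq:cert} by $t^{|v_{il}|+|w_{il}|-1}$. So $J_t$ is contracting for $t$ close to $1$, and $\cU(J_t)$ is then small and amenable.

If $x$ is the canonical triple in $\cU$, then $x/t$ is a solution of $J_t$. The corresponding homomorphism $\cU(J_t)\to\cU$ has dense range, and therefore infinite rank. It maps the unit ball into the closed absolutely convex hull of the null sequence formed by the $t^{-|w|}w(x)$, so it is compact.
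\end{proof}

\begin{remark}
A contractible Banach algebra with the approximation property is finite-dimensional \cite{tay,oz}. By Proposition \ref{pr:der}, the nonzero quotients of $\cU$ all fail that property. I do not know whether every small Banach algebra with the approximation property is finite-dimensional.
\end{remark}

\end{document}
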